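\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Zh{\widehat Z}
\newcommand\Hh{\widehat H}
\newcommand\Rt{\widetilde R}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sC{\mathsf C}
\newcommand\sD{\mathsf D}
\newcommand\sT{\mathsf T}
\newcommand\n{\mathfrak n}
\newcommand\PP{\mathbb P}
\newcommand\geo[1]{\langle #1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\ev{ev}

\title{Flags of modules on curve singularities and symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flag Coh zeta function of a reduced curve singularity counts finite length modules with a filtration, using one variable for each graded piece. Huang and Jiang showed that it is symmetric for the cusp and asked when this happens in general. We prove that it is symmetric if and only if the multiplicity is at most 2. This holds for motivic classes and for point counts.

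For double points, the symmetry comes from a duality between sublattices and overlattices, which makes the stable Hecke algebra commutative. For $y^2=x^{2m+1}$ over a finite field we also compute the zeta function. It is a product times a bounded sum of Hall-Littlewood functions, and this sum specializes to the level $m$ vacuum characters of $C_n^{(1)}$.
\end{abstract}

\section{Introduction}

Let $R$ be a reduced curve singularity over a field $k$, i.e.~a reduced complete Noetherian local $k$-algebra of dimension 1 with residue field $k$. We work in two settings. When $k$ is algebraically closed, $[X]$ denotes the class of a stack $X$ in the dimensionally completed Grothendieck ring of varieties and $q:=[\mathbb A^1]$. When $k$ is finite, $[X]$ denotes the number of $k$-points, weighted by $1/|\mathrm{Aut}|$, and $q:=|k|$.

Denote by $c_R(n_1,\ldots,n_r)$ the class of the stack of filtered $R$-modules
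$$
Q=Q_0\supset Q_1\supset\cdots\supset Q_r=0,
$$
where $Q_{i-1}/Q_i$ has length $n_i$. Y.~Huang and R.~Jiang \cite{HJ2} introduced the \emph{flag Coh zeta function}\footnote{They number the graded pieces from the bottom. By Matlis duality this gives the same series.}
$$
\Zh_R(t_1,\ldots,t_r):=\sum_{n_1,\ldots,n_r\geq0}c_R(n_1,\ldots,n_r)\,t_1^{n_1}\cdots t_r^{n_r}.
$$
They asked for which $R$ it is symmetric \cite[Sect.~1.2]{HJ2}. Our first result answers this question.

\begin{theorem}\label{main}
The series $\Zh_R(t_1,\ldots,t_r)$ is symmetric for all $r$ if and only if $R$ has multiplicity $\leq2$. When the multiplicity is $\geq3$, symmetry already fails for $r=4$, in total degree 4 or 6.
\end{theorem}

Suppose $R$ has multiplicity 2 and let $\Rt$ be its normalization. Then $R$ is a quadratic order over a subring $O=k[\![x]\!]$, so $R=O+x^m\Rt$ for some $m\geq1$. Put $R_j:=O+x^{m-j}\Rt$ for $0\leq j\leq m$. By a \emph{lattice} of rank $d$ we mean a finitely generated $R$-submodule of $\mathrm{Frac}(R)^d$ which spans $\mathrm{Frac}(R)^d$. By a theorem of H.~Bass \cite{Bas}, any such lattice is isomorphic to
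$$
M^d_\mu:=R_{\mu_1}\oplus\cdots\oplus R_{\mu_d}
$$
for a unique partition $\mu$ with at most $d$ parts, all $\leq m$. We call $\mu$ its type. Define
$$
H^d_n(\mu,\nu):=\big[\{M'\subset M^d_\mu \ : \ M' \text{ has colength } n \text{ and type } \nu\}\big].
$$

\begin{theorem}\label{hecke}
Let $R$ have multiplicity 2. Then the limits
$$
\Hh_n(\mu,\nu):=\lim_{d\to\infty}q^{-nd}H_n^d(\mu,\nu)
$$
exist. The matrices $\Hh_n$ have finitely many non-zero entries in each row, and they commute with each other.
\end{theorem}

For unibranch double points we identify the symmetric function of Theorem \ref{main}. We do this for point counts only. Let $u:=q^{-1}$ and denote by $P_\lambda$ the Hall-Littlewood function with parameter $u$. We write $\geo t$ for the alphabet $(t,ut,u^2t,\ldots)$. The modified Hall-Littlewood polynomials are
$$
P'_\lambda(t_1,\ldots,t_r):=P_\lambda(\geo{t_1},\ldots,\geo{t_r}).
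$$

\begin{theorem}\label{formula}
Let $k$ be finite and $R=k[\![\pi^2,\pi^{2m+1}]\!]$ with $m\geq1$. Then
$$
\Zh_R(t_1,\ldots,t_r)=\prod_{i=1}^r\frac1{(ut_i)_\infty}\ \sum_{\lambda_1\leq m}u^{|\lambda|}P'_{2\lambda}(t_1,\ldots,t_r),
$$
where $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$ and $(a)_l:=\prod_{i=0}^{l-1}(1-au^i)$.
\end{theorem}

This sum is known from representation theory. Regard $u$ as a formal variable and substitute $(z_1,z_1^{-1},\ldots,z_n,z_n^{-1})$ for $(t_1,\ldots,t_{2n})$. By N.~Bartlett and S.~O.~Warnaar \cite{BW}, the result is the normalized character $e^{-m\Lambda_0}\mathrm{ch}\,V(m\Lambda_0)$ of the affine Lie algebra $C_n^{(1)}$. So the $\delta$-invariant of the singularity gives the level, and the length of the flag is twice the rank.

\subsection*{The cusp and the one-step case}

For $R=k[\![\pi^2,\pi^3]\!]$, Huang-Jiang \cite{HJ2} computed the matrices $\Hh_n$ and found a three-term recursion for them. It shows that each $\Hh_n$ is a polynomial in $\Hh_1$, from which they deduced commutativity and the symmetry of $\Zh_R$. Theorem \ref{hecke} extends commutativity to all double points. Its proof does not use the entries of the matrices.

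For $r=1$, Theorem \ref{formula} reads
$$
\Zh_R(t)=\frac1{(ut)_\infty}\sum_{l_1\geq\cdots\geq l_m\geq0}\frac{u^{l_1^2+\cdots+l_m^2}\,t^{2(l_1+\cdots+l_m)}}{(u)_{l_1-l_2}\cdots(u)_{l_{m-1}-l_m}(u)_{l_m}}.
$$
This Andrews-Gordon sum was obtained in \cite{HJ1}. Theorem \ref{formula} generalizes it to flags of arbitrary length.

\subsection*{The proof}

Theorem \ref{hecke} is proved in Section \ref{sec:lattices}. Every lattice over a double point is isomorphic to its dual, so $H_n^d$ counts overlattices as well as sublattices. Going down and then up can be compared with going up and then down by taking intersections and sums, as for the up and down operators of a modular lattice \cite{Sta}. The two counts agree in the limit $d\to\infty$.

Theorem \ref{formula} is proved in Section \ref{sec:HL}. Like \cite{HJ1}, we study a lattice through its $\Rt$-span. This expresses $\Hh_n$ in terms of skew Hall-Littlewood functions. We then factor it into operators whose products are evaluated by an identity of J.~R.~Stembridge \cite{Ste}. This last part adapts the algebraic Bethe ansatz for $q$-bosons \cite{Tsi,WZ}, and we prove directly what we need.

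In Section \ref{sec:hall} we finish the proof of Theorem \ref{main} by a computation with modules of length 3.

\bigskip
\noindent\textbf{Notation.} We write $\ell(Q)$ for the length of a module. For a partition $\lambda$, we denote the conjugate by $\lambda'$ and put
$$
n(\lambda):=\sum_i\binom{\lambda_i'}2,\qquad b_\lambda:=\prod_i(u)_{\lambda'_i-\lambda'_{i+1}}.
$$
A sequence of constructible sets $X_d$ is $O(q^{nd})$ if $\dim X_d-nd$ (for $k$ algebraically closed) or $q^{-nd}[X_d]$ (for $k$ finite) is bounded above. We use the standard fact that $[Y]=[F][X]$ if $Y\to X$ has fibre $F\times\operatorname{Spec}k(\xi)$ over each scheme-theoretic point $\xi$ of $X$. It applies to families of lattices of constant type, because Bass's classification has the same form over every extension of $k$.

\section{Sublattices and overlattices}\label{sec:lattices}

Throughout this section $R$ has multiplicity 2, unless stated otherwise.

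\subsection{Consequence}

\begin{proof}[Proof of Theorem \ref{main} for multiplicity $\leq2$]
Let $\mathrm{Quot}^d(n_1,\ldots,n_r)$ be the scheme of chains $R^d=M_0\supset\cdots\supset M_r$ with $\ell(M_{i-1}/M_i)=n_i$. By \cite[Thm.~1.1]{HJ2},
$$
c_R(n_1,\ldots,n_r)=\lim_{d\to\infty}q^{-(n_1+\cdots+n_r)d}\,[\mathrm{Quot}^d(n_1,\ldots,n_r)].
$$
Stratifying by the types of the $M_i$ and using Theorem \ref{hecke} gives
\begin{equation}\label{transfer}
c_R(n_1,\ldots,n_r)=\sum_\nu(\Hh_{n_1}\cdots\Hh_{n_r})(\varnothing,\nu),
\end{equation}
which is symmetric in the $n_i$. When $R$ is smooth, all $M_i$ are free and $c_R(n_1,\ldots,n_r)=\prod_ic_R(n_i)$.
\end{proof}

\subsection{Commutativity}

\begin{lemma}\label{dual}
Let $M$ be a lattice of rank $d$ and type $\mu$.
\begin{enumerate}
\item[\rm(1)] The overlattices $M'\supset M$ of type $\nu$ with $\ell(M'/M)=n$ have class $H^d_n(\mu,\nu)$.
\item[\rm(2)] For fixed $\mu,n$, the sublattices of colength $n$ form a set which is $O(q^{nd})$. Their types lie in a finite set independent of $d$. The same holds for overlattices.
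\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ is Gorenstein. Hence $M\mapsto\Hom_R(M,R)$ is an involution on lattices which reverses inclusions and preserves colengths. The dual of $R_j$ is its canonical module. Since the quadratic order $R_j$ is also Gorenstein, this is isomorphic to $R_j$. Therefore duality preserves types, which proves (1).

The module $R_j$ needs two generators when $j\geq1$, so $M$ needs $d+\mu_1'$. Its maximal submodules $M'$ form a projective space of dimension $d+\mu'_1-1$. The exact sequence
$$
\mathrm{Tor}_1^R(k,k)=k^2\to M'\otimes k\to M\otimes k\to k\to0
$$
shows that the type of $M'$ has at most $\mu_1'+1$ parts. Any sublattice of colength $n$ is reached in $n$ such steps, and all types have parts $\leq m$. This proves (2) for sublattices, and duality gives it for overlattices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
\textbf{Step 1:} We show that the limits exist. Write $M^{d+1}_\mu=M\oplus R$ with $M=M_\mu^d$, and let $M'\subset M\oplus R$ have colength $n$. Its projection to $R$ is an ideal $J$ of some colength $j$, and $N:=M'\cap M$ has colength $n-j$ in $M$. Given $N$ and $J$, the lattices $M'$ correspond to elements of $\Hom_R(J,M/N)$.

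For $j=0$ we have $M'\cong N\oplus R$, so the contribution to $H^{d+1}_n(\mu,\nu)$ is $q^nH^d_n(\mu,\nu)$. For $j\geq1$ the contribution is $O(q^{(n-1)d})$ by Lemma \ref{dual}. Hence $q^{-nd}H^d_n(\mu,\nu)$ is a Cauchy sequence. Each row of the limit is finitely supported by the same lemma.

\medskip
\noindent\textbf{Step 2:} Fix $a,b,\mu,\nu$ and let $M=M_\mu^d$. Consider the following sets of pairs of lattices, where $M'$ is required to have type $\nu$:
\begin{align*}
X&:=\{(N,M') \ : \ M\supset N\subset M',\ \ell(M/N)=a,\ \ell(M'/N)=b\},\\
X'&:=\{(N,M') \ : \ M\subset N\supset M',\ \ell(N/M)=b,\ \ell(N/M')=a\}.
\end{align*}
All these lattices lie between $x^{a+b}M$ and $x^{-a-b}M$, so $X,X'$ are constructible subsets of products of Grassmannians. By Lemma \ref{dual}(1),
$$
[X]=(H^d_aH^d_b)(\mu,\nu),\qquad[X']=(H^d_bH^d_a)(\mu,\nu).
$$
Forgetting $N$ identifies both the locus $N=M\cap M'$ in $X$ and the locus $N=M+M'$ in $X'$ with
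$$
\{M'\text{ of type }\nu \ : \ \ell(M/M\cap M')=a,\ \ell(M'/M\cap M')=b\}.
$$

On the rest of $X$, the lattice $P:=M\cap M'$ satisfies $\ell(P/N)=j$ for some $j\geq1$. Such a pair is obtained by choosing $P\subset M$, $N\subset P$ and $M'\supset P$, with quotients of length $a-j$, $j$ and $b-j$. By Lemma \ref{dual}(2), this locus is $O(q^{(a+b-j)d})$. The rest of $X'$ is bounded in the same way using $P:=M+M'$. Dividing by $q^{(a+b)d}$ and letting $d\to\infty$, we obtain $\Hh_a\Hh_b=\Hh_b\Hh_a$.
\end{proof}

\section{Lattices and Hall-Littlewood functions}\label{sec:HL}

In this section $k$ is finite, $\Rt=k[\![\pi]\!]$, $x=\pi^2$ and $R=O+x^m\Rt$. We first compute $\Hh(t):=\sum_n\Hh_nt^n$ and then evaluate the products \eqref{transfer}.

We need two classical counts. Let $N_\lambda:=\bigoplus_iO/x^{\lambda_i}$. By Birkhoff's formula (see \cite{But}), the number of submodules of $N_\lambda$ isomorphic to $N_\nu$ is
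\begin{equation}\label{birkhoff}
g(\lambda,\nu)=\prod_{i\geq1}q^{\nu'_i(\lambda'_i-\nu'_i)}\frac{(u)_{\lambda'_i-\nu'_{i+1}}}{(u)_{\lambda'_i-\nu'_i}(u)_{\nu'_i-\nu'_{i+1}}}
\end{equation}
for $\nu\subset\lambda$, and zero otherwise. Next, for a discrete valuation ring $D$ with residue field $k$, the Hermite normal form gives
\begin{equation}\label{hey}
\sum_{L\subset D^l}(u^lt)^{\ell(D^l/L)}=\frac1{(ut)_l},
\end{equation}
where $L$ runs over the submodules of finite colength.

\subsection{The transition matrix}

Let $a_\lambda:=q^{2n(\lambda)+|\lambda|}b_\lambda$.

\begin{proposition}\label{matrix}
We have
$$
\Hh(t)(\mu,\nu)=\sum_{\lambda_1\leq m}t^{2|\lambda|-|\mu|-|\nu|}\,\frac{a_\mu\,g(\lambda,\mu)\,g(\lambda,\nu)}{a_\lambda\,(ut)_{\lambda'_m}}.
$$
\end{proposition}

For $m=1$ this is the matrix found in \cite{HJ2}.

\begin{proof}
For a lattice $M$, let $M^+:=M+\pi M$ be its $\Rt$-span and $M^-:=M\cap\pi^{-1}M$ its largest $\Rt$-submodule. Then $x^mM^+\subset M^-$. If $M$ has rank $d$ and type $\mu$, there are isomorphisms of $O$-modules
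\begin{equation}\label{types}
M/M^-\cong N_{\mu^c},\qquad M/x^mM^+\cong(O/x^m)^d\oplus N_\mu,
\end{equation}
where $\mu^c:=(m-\mu_d,\ldots,m-\mu_1)$. Either of them determines $\mu$.

\medskip
\noindent\textbf{Step 1:} We claim that sublattices $M'\subset M$ correspond bijectively to the following successive choices:
\begin{enumerate}
\item[(i)] an $O$-module $M_1$ with $M^-\subset M_1\subset M$,
\item[(ii)] an $\Rt$-lattice $L\subset M_1^+$ with $L+M^-=M_1^+$,
\item[(iii)] a sublattice $M'$ of $M_2:=M_1\cap L$ with $M'^+=L$.
\end{enumerate}
Any $M'$ arises by taking $M_1=M'+M^-$ and $L=M'^+$. We have to show that (i)--(iii) force $M_1=M'+M^-$.

Note that $M_1$ is a lattice and $M_1^-=M^-$. By (ii) and the modular law, $M_2+M^-=M_1$. Moreover $M_2^-=L\cap M^-=M_2\cap M^-$. Hence $M_2/M_2^-\cong M_1/M_1^-$, so $M_2$ has the same type as $M_1$. We also have $M_2^++M^-=M_1^+\supset L$, and therefore $L=M_2^++(L\cap M^-)=M_2^+$.

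By (iii), any element of $M_2$ can be written as $w+\pi w'$ with $w,w'\in M'$. Then $w',\pi w'\in M_2$, so $\pi w'\in M_2^-$. This shows $M'+M_2^-=M_2$, and hence $M'+M^-=M_1$.

\medskip
\noindent\textbf{Step 2:} We count the choices (i) for which $M_1$ has type $\lambda$. They have colength $|\lambda|-|\mu|$, and by \eqref{types} there are $g(\mu^c,\lambda^c)$ of them. Setting $\lambda_0':=d$, formula \eqref{birkhoff} gives
$$
q^{-d(|\lambda|-|\mu|)}g(\mu^c,\lambda^c)=\prod_{i=1}^mu^{\lambda'_i(\lambda'_i-\mu'_i)}\frac{(u)_{\lambda'_{i-1}-\mu'_i}}{(u)_{\lambda'_i-\mu'_i}(u)_{\lambda'_{i-1}-\lambda'_i}}.
$$
Again by \eqref{birkhoff}, this tends to $g(\lambda,\mu)a_\mu/a_\lambda$ as $d\to\infty$.

\medskip
\noindent\textbf{Step 3:} We count the choices (ii). Identify $M_1$ with $M^d_\lambda$, so $M_1^+=\Rt^d$. The image of $M^-$ in $\Rt^d/\pi\Rt^d$ is spanned by the first $l:=\lambda'_m$ basis vectors. By Nakayama's lemma, (ii) says that these vectors generate $\Rt^d/L$. Such an $L$ of colength $n$ is given by a colength $n$ submodule of $\Rt^l$ together with $d-l$ arbitrary elements of the quotient. Moreover
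$$
M_1/M_2\cong(M_1+L)/L=\Rt^d/L.
$$
By \eqref{hey}, the sum of $(q^{-d}t)^{\ell(M_1/M_2)}$ over all choices is $1/(ut)_l$.

\medskip
\noindent\textbf{Step 4:} We count the choices (iii) of type $\nu$. Each $M'$ contains $x^mL$ and surjects onto $L/\pi L$. Call a $d$-tuple in $L/x^mL$ a frame if it maps to a basis of $L/\pi L$. Then $M'/x^mL$ contains $(u)_d\,|M'/x^mL|^d$ frames, and similarly for $M_2$.

A frame in $M_2/x^mL$ spans a free $O/x^m$-module $F$ of rank $d$, which is necessarily a direct summand. By \eqref{types} the quotient is $N_\lambda$. The $M'$ of type $\nu$ containing this frame correspond to the submodules of $N_\lambda$ isomorphic to $N_\nu$. Counting pairs of an $M'$ and a frame in two ways, we find
$$
q^{d(|\lambda|-|\nu|)}g(\lambda,\nu)
$$
choices, each of colength $|\lambda|-|\nu|$ in $M_2$. Multiplying the results of Steps 2--4 proves the proposition.
\end{proof}

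\subsection{Reduction to an operator product}

We use the following facts from \cite[Ch.~III.2--5 and VI.7]{Mac}. Let $Q_\lambda=b_\lambda P_\lambda$ and
$$
\Pi(X,Y):=\prod_{i,j}\frac{1-ux_iy_j}{1-x_iy_j}.
$$
The skew functions $P_{\lambda/\mu}=(b_\mu/b_\lambda)Q_{\lambda/\mu}$ vanish unless $\mu\subset\lambda$, and
\begin{gather}
\Pi(X,Y)P_\nu(Y)=\sum_\lambda Q_{\lambda/\nu}(X)P_\lambda(Y),\qquad P_\lambda(X,Y)=\sum_\mu P_{\lambda/\mu}(X)P_\mu(Y),\notag\\
\sum_\lambda P_{\lambda/\mu}(X)Q_{\lambda/\nu}(X')=\Pi(X,X')\sum_\tau Q_{\mu/\tau}(X')P_{\nu/\tau}(X).\label{cauchy}
\end{gather}
The description of the structure constants by Hall polynomials, together with $Q_\rho(\geo1)=u^{n(\rho)}$, gives
\begin{equation}\label{principal}
Q_{\lambda/\mu}(\geo s)=s^{|\lambda|-|\mu|}u^{n(\lambda)-n(\mu)}g(\lambda,\mu).
\end{equation}

Let $V$ be the space of formal linear combinations of the $P_\lambda(Y)$ with $\lambda_1\leq m$. We define three operators on $V$ by
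$$
\sA(X)P_\nu:=\sum_{\lambda_1\leq m}Q_{\lambda/\nu}(X)P_\lambda,\qquad(\sB(X)f)(Y):=f(X,Y),\qquad\sD(t)P_\lambda:=\frac{P_\lambda}{(ut)_{\lambda'_m}}.
$$
So $\sA(X)$ is multiplication by $\Pi(X,Y)$ modulo the ideal spanned by the $P_\lambda$ with $\lambda_1>m$. In particular $\sA(X)\sA(X')=\sA(X,X')$, and these operators commute. Denote evaluation at $Y=0$ by $\ev$. Finally let $v:=u^{1/2}$ and
$$
\sC(s):=\sB(\geo s)\sA(\geo s).
$$
The matrix entries of $\sC(s)$ are power series in $s$.

\begin{proposition}\label{reduction}
We have
$$
\Zh_R(t_1,\ldots,t_r)=\prod_{i=1}^r\frac1{(ut_i)_\infty}\cdot\ev\big(\sC(vt_1)\cdots\sC(vt_r)\,1\big).
$$
\end{proposition}

\begin{proof}
Put $w_\nu:=Q_\nu(\geo v)=v^{|\nu|}u^{n(\nu)}$ and $s:=vt$. By \eqref{principal}, Proposition \ref{matrix} becomes
$$
\Hh(t)(\mu,\nu)=\frac{w_\nu}{w_\mu}\sum_{\lambda_1\leq m}\frac{P_{\lambda/\mu}(\geo s)\,Q_{\lambda/\nu}(\geo s)}{(ut)_{\lambda'_m}}.
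$$
We have $\sum_{\nu_1\leq m} w_\nu P_\nu=\sA(\geo v)1$. Therefore \eqref{transfer} gives
\begin{equation}\label{product}
\Zh_R(t_1,\ldots,t_r)=\ev\Big(\prod_{i=1}^r\big(\sB(\geo{vt_i})\sD(t_i)\sA(\geo{vt_i})\big)\cdot\sA(\geo v)1\Big).
\end{equation}
We claim
\begin{equation}\label{move}
\sB(\geo s)\sD(t)\sA(\geo v)=\frac1{(ut)_\infty}\sA(\geo v)\sB(\geo s).
\end{equation}
Using this, we move $\sA(\geo v)$ to the far left in \eqref{product}. The proposition then follows from $\ev\circ\sA(\geo v)=\ev$.

To prove the claim, fix $\mu,\nu$ with parts $\leq m$ and put $F(\eta):=P_{\eta/\mu}(\geo s)Q_{\eta/\nu}(\geo v)$ for any partition $\eta$. Let $\lambda$ consist of the first $m$ columns of $\eta$ and $\rho$ of the remaining ones. For fixed $\lambda$, the partition $\rho$ is arbitrary with at most $l:=\lambda'_m$ parts. The submodule of $N_\eta$ killed by $x^m$ is $N_\lambda$, so $g(\eta,\mu)=g(\lambda,\mu)$ and $g(\eta,\nu)=g(\lambda,\nu)$. By \eqref{principal},
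$$
F(\eta)=F(\lambda)\cdot t^{|\rho|}u^{\sum_i\rho_i'^2}\frac{(u)_l}{(u)_{l-\rho_1'}\,b_\rho}.
$$
By \eqref{birkhoff}, the factor after $F(\lambda)$ is $(u^lt)^{|\rho|}$ times the number of submodules of $(O/x^N)^l$ isomorphic to $N_\rho$, for $N\geq\rho_1$. By duality this is the number of $L\subset O^l$ with $O^l/L\cong N_\rho$. Summing over $\rho$ and using \eqref{hey}, we obtain
$$
\sum_\eta F(\eta)=\sum_{\lambda_1\leq m}\frac{F(\lambda)}{(ut)_{\lambda'_m}}.
$$
This is the $(\mu,\nu)$ entry of the left-hand side of \eqref{move}. Now apply \eqref{cauchy} and $\Pi(\geo s,\geo v)=1/(ut)_\infty$.
\end{proof}

\subsection{Key lemma}

In this subsection $z$ is a single variable and $f\in V$ is a finite linear combination of the $P_\lambda$. For $Y=(y_1,\ldots,y_n)$, let $Y_j$ be $Y$ with $y_j$ removed and put
$$
\Delta_j:=\prod_{i\neq j}\frac{y_j-uy_i}{y_j-y_i}.
$$

\begin{lemma}\label{bethe}
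We have
$$
(\sA(z)f)(Y)=\Pi(z,Y)f(Y)-\sum_{j=1}^n\frac{(1-u)(zy_j)^{m+1}}{1-zy_j}\,\Delta_j\,f(Y_j,z^{-1}).
$$
\end{lemma}

\begin{proof}
By triangularity, the $P_\lambda(Y)$ with $\lambda_1\leq m$ span the symmetric polynomials of degree $\leq m$ in each variable. The right-hand side is such a polynomial. Indeed it is symmetric with at most simple poles along $y_i=y_j$, so it has none there. The poles at $y_j=z^{-1}$ of the first term and the $j$th summand cancel. Finally each term grows at most like $y_j^m$ as $y_j\to\infty$.

It remains to see that the sum over $j$, expanded in powers of $Y$, only involves $P_\lambda$ with $\lambda_1>m$. It is a formal linear combination of expressions
$$
\sum_jy_j^a\,\Delta_j\,P_\mu(Y_j),\qquad a>m\geq\mu_1.
$$
This expression equals $P_{(a,\mu)}(Y)$ by the symmetrization formula \cite[III.(2.2)]{Mac}.
\end{proof}

Define
$$
\sT(z):=\frac{\sA(z)\sB(z)-z^{2m+2}\sA(z^{-1})\sB(z^{-1})}{1-z^2}.
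$$
Applying Lemma \ref{bethe} to both terms gives
\begin{align}
(\sT(z)f)(Y)={}&\frac{\Pi(z,Y)}{1-z^2}f(Y,z)+z^{2m}\frac{\Pi(z^{-1},Y)}{1-z^{-2}}f(Y,z^{-1})\notag\\
&-\sum_j\frac{(1-u)(zy_j)^{m+1}}{(1-zy_j)(1-z/y_j)}\,\Delta_j\,f(Y_j,z,z^{-1}).\label{T}
\end{align}

\begin{lemma}\label{key}
The operators $\sT(z)$ satisfy
\begin{enumerate}
\item[\rm(1)] $\ev\big(\sT(z_1)\cdots\sT(z_n)\,1\big)=\sum_{\lambda_1\leq m}P_{2\lambda}(z_1,\ldots,z_n)$,
\item[\rm(2)] $\sC(s)=\sT(s)\,\sC(us)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} For $Z=(z_1,\ldots,z_n)$ and $\epsilon\in\{\pm1\}^n$, write $Z^\epsilon:=(z_1^{\epsilon_1},\ldots,z_n^{\epsilon_n})$. Define
$$
\Phi(Z):=\prod_i\frac1{1-z_i^2}\prod_{i<j}\frac{1-uz_iz_j}{1-z_iz_j},\qquad
\phi_Z(f):=\sum_\epsilon\Phi(Z^\epsilon)f(Z^\epsilon)\prod_iz_i^{m(1-\epsilon_i)}.
$$
Stembridge's bounded Littlewood identity \cite{Ste} states that
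$$
\phi_Z(1)=\sum_{\lambda_1\leq m}P_{2\lambda}(Z).
$$
Since $\phi_\varnothing=\ev$, part (1) follows by induction once we show $\phi_Z\circ\sT(z)=\phi_{(Z,z)}$.

Insert \eqref{T} with $Y=Z^\epsilon$. The first two terms give $\phi_{(Z,z)}(f)$, because $\Phi(Y,z)=\Phi(Y)\Pi(z,Y)/(1-z^2)$. The contribution of the $j$th summand depends on $y:=z_j^{\epsilon_j}$ only through the factor
$$
\frac y{1-y^2}\cdot\frac1{(1-zy)(1-z/y)}\prod_{i\neq j}\frac{(1-uy_iy)(1-uy_i/y)}{(1-y_iy)(1-y_i/y)}.
$$
This changes sign under $y\mapsto y^{-1}$, so the contributions of $\epsilon_j=\pm1$ cancel.

\medskip
\noindent\textbf{Step 2:} Apply Lemma \ref{bethe} with $z=s$ to the alphabet $(s,X,Y)$, where $X:=(us,\ldots,u^{N-1}s)$. The summands belonging to letters of $X$ vanish, since each such letter is $u$ times another letter. The products over $X$ in the other terms telescope, and we find
\begin{align*}
(\sA(s)f)(s,X,Y)={}&\frac{1-u^Ns^2}{1-s^2}\Pi(s,Y)f(X,Y,s)\\
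&-\frac{(1-u^N)s^{2m+2}}{1-s^2}\Pi(s^{-1},Y)f(X,Y,s^{-1})\\
&-\sum_j\frac{(1-u)(sy_j)^{m+1}}{1-sy_j}\cdot\frac{y_j-u^Ns}{y_j-s}\,\Delta_j\,f(X,Y_j,s,s^{-1}).
\end{align*}
Recall that $0<u<1$. Letting $N\to\infty$ and comparing with \eqref{T} gives
$$
\sB(\geo s)\sA(s)=\sT(s)\sB(\geo{us}).
$$
Multiplying on the right by $\sA(\geo{us})$ proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

The operator $\sC(s)$ has constant term 1, and its coefficient of $s^a$ changes the size of a partition by at most $a$. For operators of this kind, each coefficient of a product or inverse is a polynomial in finitely many coefficients of the factors. Hence these operations commute with coefficientwise limits. Since $\sC(u^Ns)\to1$, Lemma \ref{key}(2) implies
$$
\sC(s)=\lim_{N\to\infty}\sT(s)\sT(us)\cdots\sT(u^{N-1}s).
$$
By Lemma \ref{key}(1),
$$
\ev\big(\sC(vt_1)\cdots\sC(vt_r)\,1\big)=\sum_{\lambda_1\leq m}P_{2\lambda}(\geo{vt_1},\ldots,\geo{vt_r})=\sum_{\lambda_1\leq m}u^{|\lambda|}P'_{2\lambda}(t_1,\ldots,t_r).
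$$
The theorem now follows from Proposition \ref{reduction}. \qed

\section{Hall algebra obstruction}\label{sec:hall}

We return to both settings of the introduction and assume $R$ has multiplicity $\geq3$. Write $R=S/I$, where $(S,\n)$ is a power series ring in $e$ variables and $I\subset\n^2$. When $e=2$, the ideal $I$ is generated by one series, whose order is the multiplicity. So there are two cases:
\begin{itemize}
\item \textbf{Case 1:} $e\geq4$, or $e=3$ and $I\not\subset\n^3$, or $e=2$ and $I\subset\n^3$,
\item \textbf{Case 2:} $e=3$ and $I\subset\n^3$.
\end{itemize}
Call a class \emph{effective} if it is $[X]$ for a variety $X$, and \emph{positive} if in addition $X(k)\neq\varnothing$. Positive classes are non-zero. In the motivic setting this follows from the virtual Poincar\'e polynomial. Note that $q^a-q^b$ is positive for $a>b\geq0$.

\subsection{The relevant modules}

We use the Hall algebra of finite length $R$-modules (see \cite{Bri} for the motivic version), with the first factor of a product corresponding to the quotient. Let $1_n$ be the element given by all modules of length $n$, and denote by $\int$ the map which takes the total class. Then
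$$
c_R(n_1,\ldots,n_r)=\int1_{n_1}*\cdots*1_{n_r}.
$$
The stack of extensions $0\to C'\to E\to C\to0$ with $C,C'$ fixed has class $q^{\delta_R(C,C')}$, where
$$
\delta_R(C,C'):=\dim\Ext^1_R(C,C')-\dim\Hom_R(C,C').
$$

Consider the commutator $\kappa:=1_1*1_2-1_2*1_1$. Its value at a module $Q$ of length 3 is
$$
[\PP(Q/\n Q)]-[\PP(\soc Q)].
$$
This is zero if $Q$ is uniserial or decomposable. The remaining modules form two families over the Grassmannian $G$ of 2-dimensional quotients $U$ of $\n/\n^2$. They are the quotients $A_U=k\oplus U$ of $S/\n^2$ and their Matlis duals $B_U$. We have
$$
\kappa(A_U)=-q,\qquad\kappa(B_U)=q,
$$
and the automorphism groups have class $q^2(q-1)$.

Choose coordinates $x,y,z_1,\ldots,z_{e-2}$ such that the $z_i$ vanish in $U$. Then $A_U=S/J$ and $B_U=(S\alpha\oplus S\beta)/K$, where
$$
J=(z_i,\,x^2,\,xy,\,y^2),\qquad K=(z_i\alpha,\,z_i\beta,\,y\alpha,\,x\beta,\,x\alpha-y\beta).
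$$
The identity $x^2\alpha=x(x\alpha-y\beta)+y(x\beta)$ and its analogue for $y^2\beta$ show that
\begin{equation}\label{linear}
\n K=\n^2\alpha\oplus\n^2\beta.
\end{equation}

\subsection{Proof of Theorem \ref{main} for multiplicity $\geq3$}

\begin{proof}[Case 1]
Let $\rho(U)$ be the dimension of the image of $I$ in $\n^2/\n J=\Sym^2U$. As an $R$-module, $A_U$ has one generator and $e+1-\rho(U)$ minimal relations. By \eqref{linear}, $B_U$ has two generators and $2e-1$ minimal relations. Therefore
$$
\delta_R(A_U,k)=e-\rho(U),\qquad\delta_R(B_U,k)=2e-3,
$$
and
$$
c_R(1,2,1)-c_R(2,1,1)=\int\kappa*1_1=\frac1{q(q-1)^2}\int_G\big(q^{2e-3}-q^{e-\rho(U)}\big).
$$
For $e\geq4$ the integrand is positive everywhere. For $e=3$ and $I\not\subset\n^3$ it is effective everywhere and positive at some $k$-point. Indeed a non-zero quadratic form stays non-zero on some coordinate plane. For $e=2$ and $I\subset\n^3$, the Grassmannian is a point and the integrand is $q-q^2$. We conclude $c_R(1,2,1)\neq c_R(2,1,1)$.
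\end{proof}

In Case 2 this integral vanishes, and we need a lemma.

\begin{lemma}\label{ext}
In Case 2, for all $U,U'\in G$ we have
$$
\delta_R(A_U,A_{U'})=\delta_R(B_U,B_{U'})=6.
$$
Moreover $\delta_R(A_U,B_{U'})$ and $\delta_R(B_U,A_{U'})$ are $\leq7$ if $U=U'$ and $\leq4$ otherwise.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We compare $R$ and $S$. Since $\Ext^1_R\subset\Ext^1_S$, we have $\delta_R\leq\delta_S$. Consider an extension of $S$-modules $0\to C\to E\to B_U\to0$ with $\n^2C=0$, and lift $\alpha,\beta$ to $E$. Then $K$ maps into $C$, so \eqref{linear} implies $\n^3E=0$. Hence $E$ is an $R$-module. This shows $\delta_R(B_U,B_{U'})=\delta_S(B_U,B_{U'})$. By Matlis duality, over both rings
$$
\delta(A_{U'},A_U)=\delta(B_U,B_{U'}).
$$

Over the 3-dimensional ring $S$, the Euler form vanishes on finite length modules and $\Ext^i_S(C,C')^*\cong\Ext^{3-i}_S(C',C)$. Therefore $\delta_S$ is symmetric, as used by Stoppa-Thomas \cite{ST}. So it suffices to compute $\delta_S(A_U,C)$ for $C=A_{U'}$ and $C=B_{U'}$.

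\medskip
\noindent\textbf{Step 2:} Write $z=z_1$. We have $\delta_S(A_U,C)=\dim\Hom_S(J,C)-3$. Since $\n^2C=0$, the image of $z$ under a map $J\to C$ is arbitrary. Hence $\delta_S(A_U,C)$ is the dimension of the space of images $(c_1,c_2,c_3)$ of $x^2,xy,y^2$. These are subject to
$$
zc_1=zc_2=zc_3=0,\qquad yc_1=xc_2,\qquad yc_2=xc_3.
$$
For $C=A_{U'}$ the equations say that all $c_i$ lie in the socle, whether or not $U=U'$. This gives 6. For $C=B_U$ they impose two independent conditions on a 9-dimensional space, which gives 7. For $C=B_{U'}$ with $U'\neq U$, choose $y$ to vanish in $U'$. Then the equations say $c_1\in\ker z$ and $c_2,c_3\in\soc C$, which gives $2+1+1=4$.
\end{proof}

\begin{proof}[Case 2]
If $\Zh_R(t_1,\ldots,t_4)$ were symmetric, then
$$
\int\kappa*\kappa=c_R(1,2,1,2)-c_R(1,2,2,1)-c_R(2,1,1,2)+c_R(2,1,2,1)
$$
would vanish. On the other hand, $q^2(q-1)^2\int\kappa*\kappa$ equals
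$$
\int_{G\times G}\Big(q^{\delta_R(A_U,A_{U'})}+q^{\delta_R(B_U,B_{U'})}-q^{\delta_R(A_U,B_{U'})}-q^{\delta_R(B_U,A_{U'})}\Big).
$$
Here $G=\PP^2$. By Lemma \ref{ext}, this is the sum of a power of $q$ times an effective class and
$$
2[\PP^2]\big(q^6-q^7+(q^2+q)(q^6-q^4)\big)=2[\PP^2](q^8-q^5).
$$
The last class is positive, so $\int\kappa*\kappa\neq0$. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
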